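\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{star}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Gorenstein Stanley--Reisner rings as unprojections]
{On the structure of Gorenstein Stanley--Reisner rings as Kustin--Miller unprojections}
\author{Claude}
\date{Autonomous unpublished manuscript}

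\begin{abstract}
B\"ohm and Papadakis obtained the Stanley--Reisner rings of cyclic polytopes as quotients of Kustin--Miller unprojection rings by auxiliary variables. We prove that the Stanley--Reisner ring of every Gorenstein* complex of positive dimension is itself a graded Kustin--Miller unprojection ring. We also determine exactly which pairs of Gorenstein* complexes are related in the way they found for cyclic polytopes. As an application, we give a necessary and sufficient condition for the associated Kustin--Miller complex to be minimal. It holds at every vertex of every neighborly polytope of even dimension.
\end{abstract}

\maketitle

\section{Introduction}

Triangulated spheres, and more generally Gorenstein* complexes, give Gorenstein rings of arbitrarily high codimension. Kustin--Miller unprojection \cite{KM,PR} offers a way to study such rings one codimension at a time. Its input is a Gorenstein ring $R$ and a codimension $1$ ideal $J$ with Gorenstein quotient. Its output is a Gorenstein ring $S$ generated over $R$ by one element $T$.

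B\"ohm and Papadakis connected the two subjects. They treated stellar subdivisions in \cite{BP1}, and in \cite{BP2} the boundary complex $\Delta(d,m)$ of the cyclic $d$-polytope with $m$ vertices. By \cite[Theorems~3.3 and~4.4]{BP2}, one gets $k[\Delta(d,m+1)]$ from $k[\Delta(d,m)]$ by adjoining one or two auxiliary variables, unprojecting, and setting these variables to zero. They asked whether other Gorenstein Stanley--Reisner rings are related in this way. As far as we know, these two families are the only ones that have been treated.

We prove two main results. Theorem~\ref{thm:edge} says that for \emph{every} Gorenstein* complex $\Gamma$ and \emph{every} edge $e$, the ring $k[\Gamma]$ is the unprojection ring of a pair $J_e\subset R_e$, where $R_e/J_e$ is the Stanley--Reisner ring of the cone over the link of $e$. No auxiliary variable is needed. The ring $R_e$ is generated in degree $1$ exactly when $e$ lies in no missing face, and it is then the Stanley--Reisner ring of the contraction $\Gamma/e$. There is no other way to unproject a standard graded ring to $k[\Gamma]$. For cyclic polytopes this removes from \cite{BP2} both the auxiliary variables and the distinction between even and odd $d$, see Corollary~\ref{cor:cyclic}.

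Theorem~\ref{thm:ball} answers the question of \cite{BP2} by a classification. A complex $\Gamma$ arises from a complex $\Delta$ with one vertex less by the procedure above if and only if it is obtained by replacing a ball $B\subset\Delta$ with the cone over its boundary. The auxiliary variables can have positive degrees if and only if $B$ can be chosen to be a cone or to satisfy an explicit condition which we call thinness. With one auxiliary variable of degree $-1$, every simplicial polytope is reached from the simplex. Section~\ref{sec:comb} contains these combinatorial consequences, and examples separating the cases.

As an application, in Section~\ref{sec:res} we compute by how much the Kustin--Miller complex attached to $B$ fails to be minimal. Minimality was known for stacked and cyclic polytopes \cite{BP1,BP2}, and under a sufficient condition for stellar subdivisions \cite{BP3}. We obtain it for all neighborly polytopes of even dimension, whose Betti numbers go back to Schenzel \cite{Sc}.

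Several ingredients have earlier sources. Contractions of edges lying in no missing face were studied by Nevo \cite{Ne}, and they preserve homology spheres by \cite[Proposition~2.3]{NN}. Murai \cite[Section~2]{Mu} used the same linear change of coordinates as we do, in order to compute an initial ideal. The duality argument in Subsection~\ref{sub:prooflemma} follows the pattern of Reid's treatment of nonnormal Gorenstein schemes \cite{Re}. The Laurent monomials in Lemma~\ref{lem:thin} resemble the first order deformations of Altmann and Christophersen \cite{AC}.

In the presence of auxiliary variables we assume, as in \cite{BP1,BP2}, that $R$ is a polynomial ring over a Stanley--Reisner ring. We do not know what happens if $R$ is allowed to be a nontrivial deformation of one.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ is a field and $d\geq2$ is an integer. Assume $\Delta$ is a simplicial complex with vertex set $V$, and put $P=k[x_i\mid i\in V]$ with $\deg x_i=1$. For $\sigma\subset V$ we write $x_\sigma=\prod_{i\in\sigma}x_i$. For a subcomplex $K\subset\Delta$, which need not contain all vertices, we put $I_K=(x_\sigma\mid\sigma\notin K)\subset P$ and $k[K]=P/I_K$. A \emph{missing face} is a minimal nonface. A \emph{ridge} of a $(d-1)$-dimensional complex is a face with $d-1$ vertices. A complex is a \emph{cone} with apex $w$ if all its facets contain $w$.

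For a vertex $v$ of a complex $\Gamma$, the faces not containing $v$ form the subcomplex $\Gamma-v$. For an edge $e=\{v,w\}$, the \emph{contraction} $\Gamma/e$ is the image of $\Gamma$ under the map sending $v$ to $w$ and fixing the other vertices. We call $e$ \emph{contractible} if it lies in no missing face. This is equivalent to the usual link condition \cite[Lemma~2.1]{Mu}.

The complex $\Delta$ is \emph{Gorenstein*} if $k[\Delta]$ is Gorenstein and $\omega_{k[\Delta]}\cong k[\Delta]$ with no shift in degree. We use the following standard facts, see \cite[Chapter~5]{BH} and \cite[Chapter~II]{St}. Triangulated spheres are Gorenstein*. A Gorenstein* complex is pure, its links are Gorenstein*, and each ridge lies in exactly two facets. Consequently, a face not containing a given vertex lies in a facet not containing that vertex. In a Cohen--Macaulay complex, any two facets containing a face $\sigma$ are joined by a \emph{gallery through $\sigma$}, that is, a sequence of facets containing $\sigma$ in which consecutive ones share a ridge.

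For a positively graded Cohen--Macaulay $k$-algebra $E$ we use the following facts from \cite[Sections~3.3, 3.6 and~4.4]{BH}. The functor $\Hom_E(-,\omega_E)$ preserves maximal Cohen--Macaulay modules, its higher derived functors vanish on them, and $\Hom_E(\omega_E,\omega_E)=E$. A finite Cohen--Macaulay $E$-algebra $E'$ has canonical module $\Ext^c_E(E',\omega_E)$, where $c=\dim E-\dim E'$. If $E$ is reduced, a proper homogeneous ideal isomorphic to a shift of $\omega_E$ has codimension $1$ and Gorenstein quotient. Finally, the degree $a(E)$ of the Hilbert series $H_E(t)$, as a rational function, is minus the initial degree of $\omega_E$.

We write $\beta_{ij}(M)$ for the graded Betti numbers of a module $M$ over the ambient polynomial ring, and $\beta(M)$ for their sum.

\subsection{Balls in Gorenstein* complexes}\label{sub:balls}

Assume $\Delta$ is Gorenstein* of dimension $d-1$. A \emph{ball in $\Delta$} is a Cohen--Macaulay subcomplex $B$ generated by a nonempty proper subset of the facets. For example, $B$ may be any subcomplex homeomorphic to a $(d-1)$-ball, or the star of a nonempty face. Denote by $C$ the subcomplex generated by the remaining facets, and set
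\[
A=k[\Delta],\qquad \fa=I_B/I_\Delta,\qquad \fb=I_C/I_\Delta,\qquad \partial B=B\cap C.
\]
The faces in $B\setminus C$ are called \emph{interior}. The monomials supported on them form a basis of $\fb$. With a new vertex $v$, corresponding to a variable $T$, we define $\Delta_B=C\cup(v*\partial B)$, where $v*\partial B$ is the cone over $\partial B$. Then
\begin{equation}\label{eq:DeltaB}
I_{\Delta_B}=(I_C,\,TI_B),\qquad k[\Delta_B]=A[T]/(\fb,\,T\fa).
\end{equation}
The next lemma is a case of linkage \cite{PS}.

\begin{lemma}\label{lem:link}
The complex $C$ is a ball in $\Delta$. We have $\fa\cap\fb=0$ and graded isomorphisms $\fb\cong\omega_{k[B]}$ and $\fa\cong\omega_{k[C]}$. The complex $\partial B$ is generated by the ridges which lie in exactly one facet of $C$.
\end{lemma}

\begin{proof}
The ring $A$ is reduced, and $\fa$ and $\fb$ are the intersections of complementary sets of its minimal primes. Hence $\fa\cap\fb=0$, and each of the two ideals is the annihilator of the other. So $\fb=\Hom_A(k[B],A)\cong\omega_{k[B]}$. Dualizing the sequence $0\to\fa\to A\to k[B]\to0$ of maximal Cohen--Macaulay modules shows that $k[C]\cong\Hom_A(\fa,A)$ is Cohen--Macaulay. By symmetry $\fa\cong\omega_{k[C]}$. Finally, $k[\partial B]=k[B]/\fb$ is Gorenstein of dimension $d-1$, so $\partial B$ is generated by ridges of $\Delta$.
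\end{proof}

\begin{lemma}\label{lem:recognize}
Assume $\Gamma$ is Gorenstein* of dimension $d-1$ with vertex set $V\cup\{v\}$, and $\Gamma-v\subset\Delta$.
\begin{enumerate}
\item[(a)] The facets of $\Delta$ which are not in $\Gamma$ generate a ball $B$, with $C=\Gamma-v$ and $\Gamma=\Delta_B$.
\item[(b)] This ball is a cone with apex $w$ if and only if $e=\{v,w\}$ is a contractible edge of $\Gamma$ and $\Delta=\Gamma/e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply Lemma~\ref{lem:link} to the ball $\st_\Gamma v$ in $\Gamma$. It shows that $C=\Gamma-v$ is Cohen--Macaulay of dimension $d-1$, and that the ridges lying in exactly one of its facets generate $\lk_\Gamma v$. Such ridges exist, so $C\neq\Delta$, and $C$ is a ball in $\Delta$. By the same lemma its complement $B$ is a ball with $\partial B=\lk_\Gamma v$.

(b) If $\Delta=\Gamma/e$, every face of $\Delta$ not containing $w$ belongs to $\Gamma$, so $w$ is an apex of $B$. Conversely, assume $w$ is an apex. Then no minimal generator of $I_B$ involves $x_w$. By (\ref{eq:DeltaB}), no minimal generator of $I_\Gamma$ is divisible by $Tx_w$, so $e$ is a contractible edge. Moreover,
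\[
\Gamma/e=C\cup\{\tau\cup\{w\}\mid\tau\in\partial B\}\subset\Delta .
\]
Equality holds because $F\setminus\{w\}\in\partial B$ for each facet $F$ of $B$.
\end{proof}

\subsection{Kustin--Miller unprojection}\label{sub:unproj}

Assume $R$ is a Gorenstein ring and $J\subset R$ is a codimension $1$ ideal with Gorenstein quotient. Assume also that $\Hom_R(J,R)$ is generated by the inclusion $\iota$ and a map $\phi$. Following \cite{PR}, the \emph{unprojection ring} is
\[
S=R[T]/(Tu-\phi(u)\mid u\in J).
\]
The map $T\iota-\phi\colon J[T]\to R[T]$ preserves leading coefficients with respect to $T$. In particular, there is an exact sequence
\begin{equation}\label{eq:basic}
0\to J[T]\xrightarrow{\;T\iota-\phi\;}R[T]\to S\to0 .
\end{equation}
If $R$ is graded, we take $J$ and $\phi$ homogeneous and put $\deg T=\deg\phi$. If the grading is positive, then $\Hom_R(J,R)/R\iota\cong\Ext^1_R(R/J,R)$ gives
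\begin{equation}\label{eq:hom}
\Hom_R(J,R)/R\iota\cong(R/J)(-\delta),\qquad \delta=a(R)-a(R/J),
\end{equation}
so $\deg T=\delta$.

Now assume $\Gamma$ is a complex and $I_\Gamma\subset k[y_j\mid j\text{ a vertex of }\Gamma]$. Write this polynomial ring as $P[T]$, where $T$ is a linear form and $P$ is generated by a complementary space of linear forms. The \emph{center} of this decomposition is the point $p=(p_j)$ at which $T=1$ and all linear forms of $P$ vanish. Thus $y_j-p_jT\in P$ for all $j$. We call $\gamma=\{j\mid p_j\neq0\}$ the \emph{support} of the center.

\begin{lemma}\label{lem:center}
Assume $I_\Gamma$ is generated by homogeneous polynomials of degree at most $1$ in $T$. Then $\gamma$ is a nonempty face of $\Gamma$. If $\gamma=\{v,w\}$ is an edge, then it is contractible, and after rescaling the variables $P$ is generated by $y_v+y_w$ and the $y_j$ with $j\notin\gamma$.
\end{lemma}

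\begin{proof}
The generators have total degree at least $2$, so they vanish at $p$. Hence $\gamma\in\Gamma$. Assume $\gamma=\{v,w\}$ lies in a missing face $N$, and put $\rho=N\setminus\gamma$. As $y_N$ is a minimal generator of the monomial ideal $I_\Gamma$, it has a nonzero coefficient $c$ in one of the given generators $f$. The monomials $y_\rho y_v^2$ and $y_\rho y_w^2$ are not in $I_\Gamma$, so they do not occur in $f$. Therefore the coefficient of $t^2y_\rho$ in $f(y+tp)$ is $cp_vp_w\neq0$. But $f(y+tp)$ has degree at most $1$ in $t$, a contradiction. For the last claim, rescale so that $p_v=1$ and $p_w=-1$.
\end{proof}

\subsection{The Kustin--Miller complex construction}\label{sub:KM}

We recall the complex of \cite{KM} in a form which does not depend on the sign of $\deg T$. Assume $R$ is a graded quotient of a positively graded polynomial ring $P'$, of codimension $g-1\geq1$. Denote by $G_\bullet$ and $H_\bullet$ the minimal graded free resolutions of $R$ and $R/J$ over $P'$.

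Lift $R\to R/J$ to a chain map, take the mapping cone, and cancel the isomorphism $G_0\to H_0$. This gives a resolution of $J$, with $H_1$ in position $0$ and $H_{i+1}\oplus G_i$ in position $i\geq1$. Next lift $\iota$ and $\phi$, using the projections onto the $G_i$ for $\iota$ in positive positions. By (\ref{eq:basic}), the mapping cone of $T\iota-\phi$ is a free resolution of $S$ over $P'[T]$, with general term $(G_i\oplus H_i\oplus G_{i-1})\otimes P'[T]$.

The dual of its component $H_g\to G_{g-1}$ induces the composite
\[
\Ext^{g-1}_{P'}(R,P')\xrightarrow{\phi^*}\Ext^{g-1}_{P'}(J,P')\to\Ext^g_{P'}(R/J,P').
\]
This is the surjection $R\to\Hom_R(J,R)/R\iota$, $1\mapsto\phi$. So the component is a nonzero constant, and we cancel it too. The result is the \emph{Kustin--Miller complex}. Its total rank is
\begin{equation}\label{eq:rank}
2\beta(R)+\beta(R/J)-4 .
\end{equation}

\section{The main theorem for edges}\label{sec:edge}

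Assume $\Gamma$ is Gorenstein* of dimension $d-1$ and $e=\{v,w\}$ is any edge of $\Gamma$. We denote the variables of $k[\Gamma]$ by $y_j$, and set
\[
T=y_v,\qquad x=y_v+y_w,\qquad P_e=k[x,\,y_j\mid j\notin e],\qquad D=k[\lk_\Gamma e][x].
\]
Then $k[\st_\Gamma e]$ is the polynomial ring $D[T]$. Denote by $\res\colon k[\Gamma]\to D[T]$ the natural surjection, and define
\[
R_e=\res^{-1}(D),\qquad J_e=\ker(\res).
\]
So $R_e$ is a graded subalgebra of $k[\Gamma]$, the set $J_e$ is an ideal of both rings, and $R_e/J_e=D$. We postpone the proof of the next lemma to Subsection~\ref{sub:prooflemma}.

\begin{lemma}\label{lem:key}
The algebra $R_e$ is finitely generated and Gorenstein of dimension $d$, with $\omega_{R_e}\cong R_e$. The module $\Hom_{R_e}(J_e,R_e)$ is generated by $\iota$ and the map $\phi$ given by multiplication by $y_v$.
\end{lemma}

Since $D$ is Gorenstein of dimension $d-1$, the pair $J_e\subset R_e$ can be unprojected. Our first main result is the following.

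\begin{theorem}\label{thm:edge}
Assume $\Gamma$ is a Gorenstein* complex of positive dimension.
\begin{enumerate}
\item[(a)] For every edge $e$, the unprojection ring of the pair $J_e\subset R_e$ is isomorphic to $k[\Gamma]$ as a graded algebra.
\item[(b)] The algebra $R_e$ is generated in degree $1$ if and only if $e$ is contractible. In that case $R_e\cong k[\Gamma/e]$.
\item[(c)] Conversely, assume $k[\Gamma]$ is isomorphic as a graded algebra to the unprojection ring of a pair $J\subset R$, where $R$ is any Gorenstein $k$-algebra generated in degree $1$ and $\deg T=1$. Then $(R,J)\cong(R_e,J_e)$ for a contractible edge $e$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $X$ be an indeterminate. The map $R_e[X]\to k[\Gamma]$, $X\mapsto y_v$, is surjective and kills $Xu-\phi(u)$ for all $u\in J_e$. Assume $h$ is in the kernel and has positive degree in $X$. Applying $\res$, we see that its leading coefficient $u$ lies in $J_e$. So we can lower the degree of $h$ by subtracting a multiple of $Xu-\phi(u)$. As the kernel meets $R_e$ in zero, these elements generate it.

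(b) The kernel of $P_e\to k[\Gamma]$ is the intersection, over the facets $G$ of $\Gamma$, of the kernels of $P_e\to k[y_j\mid j\in G]$. Regard $x$ as the variable of the vertex $w$ of $\Gamma/e$. The kernel for $G$ is then generated by the variables outside the image of $G$ in $\Gamma/e$. Hence the image of $P_e$ is $k[\Gamma/e]$. It lies in $R_e$, contains all linear forms of $R_e$, and maps onto $D$.

Assume $e$ is contractible. It suffices to show that every monomial $\mu\in J_e$ lies in the image of $P_e$. The support $\tau$ of $\mu$ is a face with $\tau\cup e\notin\Gamma$. There is nothing to prove if $\tau\cap e=\emptyset$, so by symmetry assume $\tau\cap e=\{v\}$. Write $\mu=y_v^n\mu'$ with $\mu'$ not divisible by $y_v$. A missing face inside $\tau\cup\{w\}$ contains $w$, and therefore does not contain $v$. So $y_w\mu'=0$ and $\mu=x^n\mu'$.

Conversely, assume $R_e$ is generated in degree $1$, so that it is a quotient of $P_e$. By (a), Lemma~\ref{lem:center} applies to the decomposition $P_e[T]$, whose center has support $e$. Hence $e$ is contractible.

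(c) Write $R=P/I$, where $P$ is a standard graded polynomial ring and $I$ contains no nonzero linear form. Denote by $\tilde J\subset P$ the preimage of $J$. The relations of the unprojection ring have degree at least $2$. So the given isomorphism identifies $P[T]$ with the polynomial ring in the $y_j$, and Lemma~\ref{lem:center} applies. Let $p$ be the center and $\gamma$ its support. We claim that $\tilde J$ equals
\[
I'=(y_\tau\mid\tau\cap\gamma=\emptyset,\ \tau\cup\gamma\notin\Gamma)\subset P .
\]
By Subsection~\ref{sub:unproj}, $\tilde J$ consists of the leading coefficients, with respect to $T$, of the elements of $I_\Gamma$. Since $I_\Gamma\subset I'P[T]$, we have $\tilde J\subset I'$. For a generator $y_\tau$ of $I'$, the element $y_\tau y_\gamma\in I_\Gamma$ has leading coefficient $y_\tau\prod_{j\in\gamma}p_j$. This proves the claim.

Thus $R/J$ is a polynomial ring in $|\gamma|-1$ variables over $k[\lk_\Gamma\gamma]$. So $a(R/J)=1-|\gamma|$, and $a(R)=2-|\gamma|$ by (\ref{eq:hom}). From (\ref{eq:basic}) we get
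\[
H_{k[\Gamma]}(t)=H_R(t)+\frac{t}{1-t}\,H_{R/J}(t).
\]
The left side has degree $0$ and the right side has degree $2-|\gamma|$. Hence $e=\gamma$ is an edge. By Lemma~\ref{lem:center} it is contractible, and $P=P_e$ after rescaling. By (\ref{eq:basic}) the ring $R$ embeds in its unprojection ring, so $R$ is the image of $P_e$, which is $R_e$. Finally, $\tilde J=I'$ gives $J=J_e$.
\end{proof}

In particular, $\Gamma/e$ is Gorenstein* of dimension $d-1$ when $e$ is contractible, in agreement with \cite{NN}.

\begin{example}
Assume $k[\Gamma]=k[y_1,y_2,y_3]/(y_1y_2y_3)$ and $e=\{1,2\}$, which is not contractible. With $s=y_1y_3$ we have $R_e=k[x,y_3,s]/(s^2-xy_3s)$ and $J_e=(y_3,s)$. The unprojection relations are $Ty_3=s$ and $Ts=xs$.
\end{example}

\subsection{Proof of Lemma~\ref{lem:key}}\label{sub:prooflemma}

Write $R=R_e$ and $J=J_e$. Set $f=y_vy_w=T(x-T)$ and $M=k[\Gamma]/(f)$. The interior faces of the ball $\st_\Gamma e$ are the faces containing $e$. By Lemma~\ref{lem:link}, $M$ is Cohen--Macaulay of dimension $d$, we have $J\cap(f)=0$, and $J\cong\omega_M$.

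The polynomial $-f$ is monic of degree $2$ in $T$. Hence $D\cap fD[T]=0$, so $R\cap(f)\subset J\cap(f)=0$. Also $M/J=D[T]/(f)=D\oplus DT$. We obtain an exact sequence of $R$-modules
\begin{equation}\label{eq:RM}
0\to R\to M\to D(-1)\to0,
\end{equation}
in which $T\in M$ maps to a generator. Since $M$ is a finite $P_e$-module, so is $R$. By (\ref{eq:RM}) and the depth lemma, $R$ is Cohen--Macaulay of dimension $d$. Therefore $J$ has codimension $1$ and contains an $R$-regular element $u_0$. This element is regular on the maximal Cohen--Macaulay modules $M$ and $\omega_R$.

We have $\omega_D\cong D(-1)$. So applying $\Hom_R(-,\omega_R)$ to (\ref{eq:RM}) gives
\[
0\to\omega_M\to\omega_R\to D\to0 .
\]
Choose $\eta\in\omega_R$ of degree $0$ mapping to $1\in D$. The map $R\to\omega_R$, $c\mapsto c\eta$, induces the identity on $D$ and restricts to an $R$-linear map $\nu\colon J\to\omega_M$ of degree $0$. For $s\in M$ and $u\in J$ we have $u_0s\in J\subset R$, hence $u_0\nu(su)=u_0s\,\nu(u)$. Cancelling $u_0$, we see that $\nu$ is $M$-linear. Under $J\cong\omega_M$ it is therefore multiplication by a scalar, which is nonzero because $u_0\eta\neq0$. By the five lemma, $R\cong\omega_R$.

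Now (\ref{eq:hom}) gives $\Hom_R(J,R)/R\iota\cong D(-1)$, and any nonzero element of degree $1$ generates this module. If $\phi=c\iota$ with $c\in R$, then $(T-c)u_0=0$. So $T=c$ in $M$, contradicting (\ref{eq:RM}). Hence $\iota$ and $\phi$ generate $\Hom_R(J,R)$. \qed

\section{The main theorem for balls}\label{sec:ball}

Assume $\Delta$ is Gorenstein* of dimension $d-1$ and $B$ is a ball in $\Delta$. We use the notation of Subsection~\ref{sub:balls}. Since $\fa\cap\fb=0$, we may also regard $\fb$ as an ideal of $k[B]$.

Set $R=A[z]$, for the moment with $\deg z=1$. Assume
\[
\psi\colon\fb[z]\to k[B][z]
\]
is an injective homogeneous $R$-linear map, of any degree, whose image lies in the ideal $(z)$. Multiplication by $z$ is always such a map. Denote by $J\subset R$ the preimage of the image of $\psi$, and by $\phi$ the composite
\[
J\to J/\fa[z]\xrightarrow{\;\psi^{-1}\;}\fb[z]\subset R .
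\]

\begin{prop}\label{prop:construct}
The ideal $J$ has codimension $1$ and Gorenstein quotient, and $\iota,\phi$ generate $\Hom_R(J,R)$. The element $z$ is regular on the unprojection ring $S$, and $S/(z)=k[\Delta_B]$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:link}, the image of $\psi$ is a proper ideal of $k[B][z]$ isomorphic to a shift of the canonical module. This gives the first claim.

The modules $R/\fa[z]$ and $R/\fb[z]$ are maximal Cohen--Macaulay, so $\Ext^1_R(-,R)$ vanishes on them. Hence every homomorphism from $\fa[z]$ or $\fb[z]$ to $R$ is multiplication by an element of $R$. Given $h\in\Hom_R(J,R)$, we can therefore find $c\in R$ such that $h-c\iota$ vanishes on $\fa[z]=\ker\phi$. Then $h-c\iota$ factors through $\phi\colon J\to\fb[z]$, so it is a multiple of $\phi$.

Choose a $k$-linear map $s\colon\fb\to J\cap zR$ with $\phi(s(b))=b$, and extend it coefficientwise to $\fb[T]$. Since $\phi$ has kernel $\fa[z]$ and image $\fb[z]$, every $h\in J[T]$ can be written as
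\[
h=a+s(b)+zh',\qquad a\in\fa[T],\quad b\in\fb[T],\quad h'\in J[T].
\]
Then $(T\iota-\phi)(h)\equiv Ta-b$ modulo $z$. By (\ref{eq:DeltaB}), $S/(z)=k[\Delta_B]$. Assume $(T\iota-\phi)(h)=zg$ with $g\in R[T]$. Then $Ta=b$, and $\fa\cap\fb=0$ forces $a=b=0$. So $g=(T\iota-\phi)(h')$, which shows that $z$ is $S$-regular.
\end{proof}

\begin{example}\label{ex:psi}
If $\psi$ is multiplication by $z$, then $J=(\fa,z\fb)$, and $R/J$ is the Stanley--Reisner ring of the complex $B\cup(z*\partial B)$. Here $\phi(zb)=b$, so $\phi$ has degree $1$ if we put $\deg z=-1$.

The construction of \cite{BP1} is the case $B=\st_\Delta\sigma$, $\psi=z/x_\sigma$. Those of \cite{BP2} are the cases $\psi=z/(x_1x_m)$ for $d$ even and $\psi=z/(x_1x_{m-1}x_m)$ for $d$ odd, the latter with $z_1z_2$ written in place of $z$.
\end{example}

For $\sigma\in B$, denote by $\overline\sigma$ the intersection of all facets of $B$ containing $\sigma$. We call $B$ \emph{thin} if every facet of $B$ contains a face $\sigma$, possibly empty, such that
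\begin{equation}\label{eq:thin}
|\overline\sigma|\geq2|\sigma|+2 .
\end{equation}
For instance, $B$ is thin if all its facets share an edge. For a facet $F$ we denote by $K_F$ the field $k(x_i\mid i\in F)$.

\begin{lemma}\label{lem:thin}
If $B$ is thin, then $\psi$ can be chosen so that $\deg z=\deg\phi=1$.
\end{lemma}

\begin{proof}
Embed $k[B]$ in the product of the $K_F$ over the facets $F$ of $B$. For $\sigma\in B$ put $\tau=\overline\sigma\setminus\sigma$. Let $q_\sigma$ be the element of the product whose component at $F$ is $x_\sigma/x_\tau$ if $\sigma\subset F$, and $0$ otherwise. We claim that $q_\sigma\fb\subset k[B]$.

Let $\mu$ be a monomial with interior support $\rho$. If no facet of $B$ contains $\rho\cup\sigma$, then $q_\sigma\mu=0$. Otherwise let $F$ be such a facet. For $j\in\tau$, the second facet of $\Delta$ through $F\setminus\{j\}$ contains $\sigma$ but not $j$. So it lies in $C$ and cannot contain $\rho$, which means that $j\in\rho$. Thus $\mu x_\sigma/x_\tau$ is a monomial. Its support lies between $\sigma\cup(\rho\setminus\tau)$ and $\sigma\cup\rho$, and these two sets lie in the same facets of $B$. Hence this monomial equals $q_\sigma\mu$, proving the claim.

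Let $\psi$ be multiplication by
\[
q=\sum_\sigma z^{|\overline\sigma|-2|\sigma|-1}q_\sigma,
\]
where $\sigma$ runs over the faces satisfying (\ref{eq:thin}). This map has degree $-1$ and image in $(z)$. Since $B$ is thin, each component of $q$ is a nonempty sum of distinct Laurent monomials. So $\psi$ is injective.
\end{proof}

Now assume $\Delta$ and $\Gamma$ are Gorenstein* of dimension $d-1$, with $m$ and $m+1$ vertices respectively. We say that $\Gamma$ is an \emph{unprojection of $\Delta$ with parameters} $z_1,\dots,z_r$, where $r\geq0$ and the $z_i$ are variables of integer degrees, if the following holds. There is a homogeneous ideal $J$ of $R=k[\Delta][z_1,\dots,z_r]$ with an unprojection ring $S$ such that $\deg T=1$, the sequence $z_1,\dots,z_r$ is $S$-regular, and
\[
S/(z_1,\dots,z_r)\cong k[\Gamma]
\]
as graded algebras. Neither $J$ nor the isomorphism is assumed to be monomial. Our second main result is the following.

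\begin{theorem}\label{thm:ball}
The complex $\Gamma$ is an unprojection of $\Delta$
\begin{enumerate}
\item[(a)] with parameters of unrestricted degrees if and only if $\Gamma\cong\Delta_B$ for some ball $B$ in $\Delta$;
\item[(b)] with all parameters of positive degree if and only if $\Gamma\cong\Delta_B$ for some ball $B$ which is a cone or is thin;
\item[(c)] without parameters if and only if $\Gamma\cong\Delta_B$ for some ball $B$ which is a cone.
\end{enumerate}
In \textup{(a)} one parameter of degree $-1$ suffices. In \textup{(b)} at most one parameter, of degree $1$, is needed.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:ball}}

Sufficiency follows from Proposition~\ref{prop:construct} together with Example~\ref{ex:psi} for an arbitrary ball, and together with Lemma~\ref{lem:thin} for a thin ball. For a cone it follows from Lemma~\ref{lem:recognize}(b) and Theorem~\ref{thm:edge}.

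For necessity, assume $\Gamma$ is an unprojection of $\Delta$. Write $A=k[\Delta]=P/I_\Delta$, and let a bar denote reduction modulo the parameters. Then
\[
k[\Gamma]\cong\bar S=A[T]/(T\bar u-\overline{\phi(u)}\mid u\in J).
\]
Since $\Gamma$ has $m+1$ vertices, this identifies $P[T]$ with the polynomial ring in the variables $y_j$ of $\Gamma$, and Lemma~\ref{lem:center} applies. Let $p$ be the center and $\gamma\in\Gamma$ its support. For a facet $F$ of $\Delta$, denote by $\fp_F$ the corresponding minimal prime of $A$. A subscript $F$ on an element denotes its reduction modulo $\fp_F$. We will repeatedly use the identity
\begin{equation}\label{eq:cross}
u\,\phi(u')=u'\phi(u)\qquad\text{for }u,u'\in J .
\end{equation}

\smallskip
\emph{Step 1. At most one prime of $\bar S$ lies over $\fp_F$. There is one if and only if $\bar u_F\neq0$ for some $u\in J$.}

If $\bar u_F\neq0$, then by (\ref{eq:cross}) all relations of $\bar S$ become multiples of $T\bar u-\overline{\phi(u)}$ over $K_F$. So $\bar S\otimes_AK_F=K_F$. Assume all $\bar u_F$ vanish. Then some $\overline{\phi(u)}_F$ is nonzero, since otherwise the $d$-dimensional ring $\bar S$ would map onto $(A/\fp_F)[T]$. So $\bar S\otimes_AK_F=0$.

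\smallskip
\emph{Step 2. We have $|\gamma|\leq2$.}

The inclusion $P\subset P[T]$ corresponds to a linear projection $k^{m+1}\to k^m$ with kernel $kp$. For a facet $G$ of $\Gamma$, let $U_G$ be the image of the coordinate subspace of $G$. The linear prime ideal of $U_G$ contains $I_\Delta$. If $\gamma\not\subset G$, then $\dim U_G=d$, so $U_G$ is the coordinate subspace of a facet of $\Delta$. By Step~1, distinct such $G$ give distinct facets.

Fix a facet $G\supset\gamma$, so that $\dim U_G=d-1$. For $j\in\gamma$, let $G_j$ be the second facet containing $G\setminus\{j\}$. The subspace of $G\setminus\{j\}$ maps onto $U_G$, hence $U_G\subset U_{G_j}$. The $G_j$ are distinct and do not contain $\gamma$. So the subspaces of $|\gamma|$ distinct facets of $\Delta$ share a $(d-1)$-dimensional subspace. As a ridge lies in only two facets, $|\gamma|\leq2$.

\smallskip
\emph{Step 3. We have $\Gamma\cong\Delta_B$ for a ball $B$, which is a cone if $|\gamma|=2$.}

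If $\gamma=\{v\}$, put $K=\Gamma-v$. If $\gamma$ is an edge, it is contractible by Lemma~\ref{lem:center}, and we put $K=\Gamma/\gamma$. In both cases $K$ is pure of dimension $d-1$, and $I_\Gamma\cap P$ is the Stanley--Reisner ideal of $K$ in a suitable system of coordinates on $k^m$. In the second case this was shown in the proof of Theorem~\ref{thm:edge}(b).

These coordinates may differ from the $x_i$. However, since $I_\Delta\subset I_\Gamma\cap P$, the subspaces $W_1,\dots,W_N$ of the facets of $K$ are also subspaces of facets of $\Delta$. Let $C\subset\Delta$ be generated by the latter facets, so that $I_\Gamma\cap P=I_C$. For each of the two coordinate bases of $k^m$, the number of basis vectors in an intersection of some of the $W_l$ is the dimension of that intersection. By inclusion--exclusion, the number of basis vectors lying in exactly a prescribed set of the $W_l$ is the same for both bases. Hence some bijection between the bases induces an isomorphism $K\cong C$.

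If $\gamma$ is an edge, $K$ is Gorenstein*, so every ridge of $C$ lies in two facets of $C$. Since $\Delta$ is connected by galleries, $C=\Delta$. So $\Delta\cong\Gamma/\gamma$, and Lemma~\ref{lem:recognize} gives $\Gamma\cong\Delta_B$ with $B$ a cone. If $\gamma=\{v\}$, Lemma~\ref{lem:recognize}(a) gives $\Gamma\cong\Delta_B$, where $B$ is the ball complementary to $C$.

\smallskip
This proves (a). For (b) and (c) we may assume from now on that $\gamma=\{v\}$.

\smallskip
\emph{Step 4. We have $r\geq1$.}

Write $y_v=p_vT+\ell$ with $\ell\in P$. Replacing $\phi$ by $p_v\phi+\ell\iota$, we may assume $T=y_v$. Then $A/\overline{\phi(J)}=\bar S/(T)=P/(I_\Gamma\cap P)$, so
\begin{equation}\label{eq:image}
\overline{\phi(J)}=\fb .
\end{equation}
Let $F$ be a facet of $B$. Since $x_F\in\fb$, there is a homogeneous $u\in J$ with $\overline{\phi(u)}=x_F$. Then $\phi(u)_F$ is invertible in $k[x_i^{\pm1}\mid i\in F][[z_1,\dots,z_r]]$. In this ring we define
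\[
t_F=u_F/\phi(u)_F .
\]
All monomials of $t_F$ have degree $-1$. By (\ref{eq:cross}), $u'_F=t_F\,\phi(u')_F$ for every $u'\in J$. As $J$ lies in no minimal prime of $R$, we get $t_F\neq0$. On the other hand, $x_F$ maps to zero in $\bar S$, so no prime of $\bar S$ lies over $\fp_F$. By Step~1, $\bar u_F=0$. Hence every monomial of $t_F$ involves a parameter. In particular $r\geq1$, which proves (c).

\smallskip
\emph{Step 5. If all parameters have positive degree, then $B$ is thin.}

Assume $F=\rho\cup\{j\}$ and $F'=\rho\cup\{j'\}$ are distinct facets of $B$ sharing a ridge $\rho$. Then $\rho$ is interior, so by (\ref{eq:image}) there is $u'\in J$ with $\overline{\phi(u')}=x_\rho$. The quotient $u'/\phi(u')$ is a power series in the parameters with coefficients in
\[
k[B][x_\rho^{-1}]=k[x_i^{\pm1}\mid i\in\rho][x_j,x_{j'}]/(x_jx_{j'}),
\]
and it restricts to $t_F$ and to $t_{F'}$. We conclude:
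\begin{itemize}
\item[$(*)$] In every monomial of $t_F$ the exponent of $x_j$ is nonnegative. If it is zero, the monomial also occurs in $t_{F'}$.
\end{itemize}

Now fix any facet $F$ of $B$, and let $u$ be as in Step~4. Choose a monomial $x^cz^\alpha$ of $t_F$ with $\alpha$ minimal in the componentwise order. By this minimality, $x_Fx^cz^\alpha$ occurs in $t_F\,\phi(u)_F=u_F$, which is a polynomial. So all $c_i\geq-1$. Put
\[
\sigma=\{i\mid c_i>0\},\qquad\tau=\{i\mid c_i=-1\}.
\]
Since $\alpha\neq0$, we have
\[
|\sigma|-|\tau|\leq\deg x^c=-1-\deg z^\alpha\leq-2 .
\]
Consider a gallery through $\sigma$ in $B$ starting at $F$. At each step the vertex that is dropped lies outside $\sigma$, so its exponent in $x^c$ is not positive. By $(*)$ and induction, $x^cz^\alpha$ occurs in $t_{F'}$ for every facet $F'$ of the gallery. In particular $\tau\subset F'$. Thus every facet of $B$ containing $\sigma$ contains $\tau$, and
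\[
|\overline\sigma|\geq|\sigma|+|\tau|\geq2|\sigma|+2 .
\]
As $\sigma\subset F$ and $F$ was arbitrary, $B$ is thin. This proves (b). \qed

\section{Combinatorial consequences}\label{sec:comb}

We first return to cyclic polytopes. We interpret $\Delta(0,m-1)$ as $\{\emptyset\}$ and $\Delta(1,m-1)$ as two points.

\begin{cor}\label{cor:cyclic}
For all $m>d\geq2$, the ring $k[\Delta(d,m+1)]$ is the unprojection ring of an ideal of $k[\Delta(d,m)]$ with quotient $k[\Delta(d-2,m-1)][x_m]$.
\end{cor}

\begin{proof}
Put $\Gamma=\Delta(d,m+1)$, $v=m+1$ and $e=\{m,m+1\}$. We have $\Gamma-v\subset\Delta(d,m)$. By Gale's evenness condition \cite[Section~5.2]{BH}, a $d$-set is a facet exactly when any two vertices outside it are separated by an even number of its elements. So every facet of $\Delta(d,m)$ not containing $m$ is a facet of $\Gamma$, and $\lk_\Gamma e=\Delta(d-2,m-1)$. Now apply Lemma~\ref{lem:recognize} and Theorem~\ref{thm:edge}.
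\end{proof}

By Theorem~\ref{thm:edge}, the same double induction on the dimension and the number of vertices works for all strongly edge decomposable spheres in the sense of \cite{Ne}. These include Kalai's squeezed spheres \cite{Mu}.

\begin{cor}\label{cor:polytope}
Assume $Q$ is a simplicial $d$-polytope with at least $d+2$ vertices, perturbed so that they are in general position. Let $Q'$ be the convex hull of all vertices but one. Then the boundary complex of $Q$ is an unprojection of that of $Q'$ with one parameter of degree $-1$.
\end{cor}

\begin{proof}
A face of $Q$ which avoids the omitted vertex is a face of $Q'$. So Lemma~\ref{lem:recognize}(a) and Theorem~\ref{thm:ball}(a) apply.
\end{proof}

\begin{remark}\label{rem:small}
For $d\leq4$ every thin ball is a cone. This is clear if $\sigma=\emptyset$ satisfies (\ref{eq:thin}). Otherwise $d=4$, and every facet of $B$ has a vertex lying in no other facet of $B$. Then each facet shares a ridge with at most one other, so $B$ is a single facet or two adjacent ones.

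Consequently, a $3$-sphere without contractible edges is not an unprojection of any complex with parameters of positive degree. The neighborly $4$-polytope with $10$ vertices and no universal edge of Bokowski and Sturmfels \cite{BS}, see also \cite{MP}, gives such a sphere. Indeed, a contractible edge would form a triangle with every other vertex, that is, it would be universal. So the parameter in Corollary~\ref{cor:polytope} cannot in general be replaced by parameters of positive degree.
\end{remark}

\begin{example}
The three classes of pairs $(\Delta,\Gamma)$ in Theorem~\ref{thm:ball} are distinct. Assume $B$ is a stacked ball whose graph has two vertices at distance at least $3$. Put $\Delta=B\cup(v'*\partial B)$, so that $\Gamma=\Delta_B$ is the suspension of $\partial B$. In $\Delta$ the two vertices are nonadjacent and have only one common neighbor. Each contraction $\Gamma/e$ is a suspension or has two vertices adjacent to all others, so in it any two nonadjacent vertices have at least two common neighbors. Hence $\Delta\not\cong\Gamma/e$ for all $e$, and the pair is not in class (c).

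For $d=4$, take the facets $\{i,i+1,i+2,i+3\}$ with $1\leq i\leq5$. For $d=5$, take further vertices $w_1,\dots,w_4$ and the facets
\[
\{w_i,i,i+1,i+2,i+3\},\quad\{w_i,i+1,i+2,i+3,i+4\},\qquad1\leq i\leq4 .
\]
In both cases the vertices $1$ and $8$ have distance $3$. By Remark~\ref{rem:small}, the first pair is in class (a) but not in class (b). The second ball is thin, since $\overline{\{w_i\}}=\{w_i,i+1,i+2,i+3\}$. So the second pair is in class (b) but not in class (c).
\end{example}

\section{The minimal resolution}\label{sec:res}

Assume $\Delta$ is Gorenstein* of dimension $d-1$ with $m$ vertices, $B$ is a ball in $\Delta$, and $J\subset R=A[z]$ is as in Proposition~\ref{prop:construct}. Since $z$ is $S$-regular, setting $z=0$ in the Kustin--Miller complex gives a free resolution $\mathbb F$ of $k[\Delta_B]$ over $P[T]$. For the maps $\psi$ of Example~\ref{ex:psi} and Lemma~\ref{lem:thin}, all the data are homogeneous for a grading with $\deg x_i=\deg T=1$, and hence so is $\mathbb F$. We call $\mathbb F$ minimal if the entries of its differentials lie in the ideal generated by the variables. Equivalently, its total rank is $\beta(k[\Delta_B])$.

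Denote by $\lambda_{ij}$ the rank of the natural map
\[
\Tor_i^P(k[\Delta],k)_j\to\Tor_i^P(k[B],k)_j,
\]
and set
\[
c_{ij}=\beta_{ij}(k[\Delta])+\beta_{i+1,j}(k[B])-\lambda_{ij}-\lambda_{i+1,j}.
\]
For $W\subset V$, we write $\Delta|_W$ and $B|_W$ for the induced subcomplexes. The proof of the next theorem is in Subsection~\ref{sub:proofres}.

\begin{theorem}\label{thm:res}
We have $\beta_{ij}(k[\Delta_B])=c_{i-1,j-1}+c_{m-d-i,m-j}$, and the total rank of $\mathbb F$ is
\[
\beta(k[\Delta_B])+4\sum_{i\geq1}\sum_j\lambda_{ij}.
\]
The resolution $\mathbb F$ is minimal if and only if the restriction map
\[
\widetilde H^*(\Delta|_W;k)\to\widetilde H^*(B|_W;k)
\]
is zero for every nonempty $W\subset V$.
\end{theorem}

\begin{cor}\label{cor:min}
Assume that, for some $n\geq1$, every set of at most $n$ vertices is a face of $\Delta$, and every interior face of $B$ has more than $d-n$ vertices. Then $\mathbb F$ is minimal. In particular, $\mathbb F$ is minimal in the situation of Corollary~\ref{cor:polytope} whenever $Q$ is neighborly and $d$ is even, for any choice of the omitted vertex.
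\end{cor}

\begin{proof}
For $i\geq1$, the module $\Tor_i^P(k[\Delta],k)$ lives in degrees at least $i+n$. Since $\omega_{k[B]}\cong\fb$, we have $a(k[B])\leq n-d-1$. So the Cohen--Macaulay ring $k[B]$ has regularity $a(k[B])+d\leq n-1$, and $\Tor_i^P(k[B],k)$ lives in degrees at most $i+n-1$. Hence $\lambda_{ij}=0$ for $i\geq1$.

For the last claim take $n=d/2$. Every set of at most $n$ vertices of $Q'$ is a face of $Q$, so it belongs to $C$. This gives both hypotheses.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:res}}\label{sub:proofres}

The long exact sequence of $\Tor$ for $0\to\fa\to k[\Delta]\to k[B]\to0$ shows that $c_{ij}=\beta_{ij}(\fa)$. Put $\lambda=\sum_{i\geq1}\sum_j\lambda_{ij}$. As the map on $\Tor_0$ has rank $1$,
\begin{equation}\label{eq:betaa}
\beta(\fa)=\beta(k[\Delta])+\beta(k[B])-2-2\lambda .
\end{equation}

As a $P$-module, $k[\Delta_B]=k[C]\oplus\bigoplus_{l\geq1}k[\partial B]\,T^l$. Its Koszul complex with respect to $T$ splits according to the degree in $T$. The part of degree $0$ is $k[C]$. The part of degree $1$ is the surjection $k[C]\to k[\partial B]$, whose kernel is $\fa$. The other parts are exact. Tensoring with the Koszul complex of the $x_i$ gives
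\[
\beta_{ij}(k[\Delta_B])=\beta_{ij}(k[C])+\beta_{i-1,j-1}(\fa).
\]
Since $\fa\cong\omega_{k[C]}$, the minimal resolutions of $\fa$ and $k[C]$ are dual to each other, so $\beta_{ij}(k[C])=c_{m-d-i,m-j}$. This proves the first claim, and shows that $\beta(k[\Delta_B])=2\beta(\fa)$.

The ring $R/J$ is the cokernel of the injective map $\psi$, which is $z$ times an $R$-linear map. Hence $\psi$ lifts to a map of minimal resolutions over $P[z]$ with all entries divisible by $z$. Its mapping cone is minimal, so
\[
\beta(R/J)=\beta(k[B])+\beta(\fb)=2\beta(k[B]).
\]
By (\ref{eq:rank}) and (\ref{eq:betaa}), the total rank of $\mathbb F$ is
\[
2\beta(k[\Delta])+2\beta(k[B])-4=2\beta(\fa)+4\lambda=\beta(k[\Delta_B])+4\lambda .
\]

Thus $\mathbb F$ is minimal exactly when $\lambda=0$. By Hochster's formula \cite[Section~5.5]{BH}, for a subcomplex $K\subset\Delta$ the module $\Tor_i^P(k[K],k)$ is the direct sum of the groups $\widetilde H^{|W|-i-1}(K|_W;k)$ over $W\subset V$, naturally in $K$. For $K=\Delta$, the summand $W=\emptyset$ is exactly $\Tor_0$. This gives the last claim. \qed

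\subsection{Examples}

Corollary~\ref{cor:min} with $n=1$ and $B$ a facet gives the minimality for stacked polytopes proved in \cite{BP1}. For the balls underlying \cite{BP2}, the ideal $\fb$ is generated in degree $\lceil d/2\rceil+1$. So the corollary with $n=\lfloor d/2\rfloor$ gives the minimality for cyclic polytopes proved there.

For a nonminimal case, take the example $I_\Delta=(x_1x_2x_3,x_4x_5)$, $B=\st_\Delta\{1,2\}$ of \cite{BP1}. Here $I_B=(x_3,x_4x_5)$, and the common generator $x_4x_5$ gives $\lambda=1$. The complex $\mathbb F$ has ranks $1,5,5,1$, while $\Delta_B$ is the boundary of the octahedron, with Betti numbers $1,3,3,1$.

Finally, assume $B$ is a cone with apex $w$ and has no interior vertex, and put $e=\{v,w\}$. Then $R_e=k[\Delta]$ and $R_e/J_e=k[B]/(\fb:x_w)$. The element $x_w$ is regular on $k[B]$ and divides every element of $\fb$, so $(\fb:x_w)\cong\fb(1)$. Therefore $\beta(R_e/J_e)\leq2\beta(k[B])$. By (\ref{eq:rank}), the Kustin--Miller complex of Theorem~\ref{thm:edge} is never larger than $\mathbb F$, and it is minimal whenever $\mathbb F$ is.

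\end{document}
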